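\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\T}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}

\title{Composition operators between higher-order Orlicz--Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The functions whose Nemytskii operator maps $W^{m,A}$ into $W^{k,B}$ are characterized, for all integers $m\ge2$ and $1\le k\le m$ and for arbitrary Young functions $A$ and $B$, on bounded Lipschitz domains and on $\rn$. When $A$ is non-degenerate, every such operator is modularly continuous. The bounded operators are characterized as well. As consequences, we determine exactly which Orlicz--Sobolev spaces admit a non-affine composition operator, and we show that Bourdaud's criterion for Sobolev algebras fails for Orlicz--Sobolev algebras beyond a sharp threshold on the growth of $A$.
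\end{abstract}
\maketitle

\section{Introduction}

A function $f:\R\to\R$ induces the composition, or Nemytskii, operator
$$T_f(u)=f\circ u$$
on real-valued functions $u$ defined in an open set $\Omega\subset\rn$. The basic problem about $T_f$ is to find all $f$ for which it maps one given function space into another, and to decide whether it is then continuous. For first-order Sobolev spaces, both questions were settled by Marcus and Mizel \cite{MM1,MM2}.

The picture changes at orders $m\ge2$. Dahlberg \cite{Da} discovered that only linear functions act on $W^{m,p}(\rn)$ if $1+\frac1p<m<\frac np$. Bourdaud \cite{Bo1} described the acting functions in the remaining cases with $p<\infty$. Besides $f(0)=0$, the condition is that $f\in W^{m,p}_\loc(\R)$ if $W^{m,p}(\rn)\subset L^\infty(\rn)$; that $f'$ is locally uniformly in $W^{m-1,p}$ if $mp=n$ and $p>1$; and that $f''\in L^1(\R)$ if $m=2$, $p=1$ and $n\ge3$. Continuity of all these operators was proved by Bourdaud and Moussai \cite{BM}; see \cite{Bo2} for a survey. For a target space larger than the domain space, various necessary conditions and sufficient conditions are known \cite{Si1,Si2,RS,DI}.

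Borowski and Cianchi \cite{BC} recently considered Orlicz--Sobolev spaces of first order. Using optimal Sobolev embeddings, they gave sufficient conditions for $T_f:W^{1,A}(\Omega)\to W^{1,B}(\Omega)$ to be continuous in the modular sense. At higher orders, the closest results we know of concern products \cite{CPS} and nonlinear Gagliardo--Nirenberg inequalities \cite{KP}. We are not aware of any Orlicz counterpart of the theorems of Dahlberg and Bourdaud.

Here we solve the problem
\begin{equation}\label{map}
T_f:W^{m,A}(\Omega)\to W^{k,B}(\Omega),\qquad m\ge2,\quad 1\le k\le m,
\end{equation}
when $\Omega$ is a bounded Lipschitz domain or $\rn$. No assumption is made on $f$ or on the Young functions $A$ and $B$. Theorem \ref{main} shows that \eqref{map} is equivalent to two explicit one-dimensional inequalities for $f$. It also shows that \eqref{map} entails the chain rule and, if $A$ is non-degenerate, modular continuity. Theorem \ref{bounded} tells when $T_f$ is bounded. For $k\ge2$, the first inequality is an integral condition on $f^{(k)}$, over intervals whose length and position are dictated by $A$. The second one is a growth condition on $f'$, of the kind found in \cite{BC}. The separate classical regimes are instances of this single criterion. For powers, it also gives a characterization of $T_f:W^{m,p}\to W^{k,q}$ that we have not found in the literature in this generality (Example \ref{classical}).

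Two consequences could not be guessed from the case of powers. First, a non-affine function acts on $W^{m,A}(\Omega)$ if and only if
\begin{equation}\label{nondeg}
\liminf_{t\to\infty}\frac{A(t)}{t^{n/m}}>0,\qquad\text{or}\qquad m=2\ \text{ and }\ A(t^2)\le Ct\,A(t)\ \text{ for large }t
\end{equation}
(Theorem \ref{dahlberg}). Thus the exceptional space $W^{2,1}$ belongs to a whole family of exceptions. Second, the condition $f\in W^{m,A}_\loc(\R)$ need not suffice when $W^{m,A}(\Omega)$ is an algebra, even a reflexive one. If $\frac nm<p<\frac n{m-1}$, it suffices for all $A$ with growth between $t^p$ and $t^q$ exactly when
\begin{equation}\label{gap}
(mq-1)\Big(\frac np-m+1\Big)\le n-1
\end{equation}
(Theorem \ref{local}).

The classical proofs rest on an integration by parts followed by H\"older's inequality, and depend on the homogeneity of powers. We instead control all derivatives of $u$ by a single integrable function $h$. Almost every line is then cut into intervals whose length is adapted, in an $n$-dimensional way, to the average of $h$. On each interval, $f(u)$ is no worse than the composition of $f$ with an affine function that can be realized by one test function of bounded energy. This is why the resulting conditions are also necessary. The intervals depend only on $h$, so that continuity follows by dominated convergence. Several ingredients are borrowed. Inequality \eqref{parts} is Bourdaud's integration by parts \cite{Bo1}. Stopping intervals are in the spirit of Gagliardo's proof of the interpolation inequalities. Lemma \ref{majorant} is a form of Cianchi's embedding theorem \cite{Ci1,Ci2}, proved here by Maz'ya's dyadic level-set method. The gluing of test functions is standard \cite{Bo2}.

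Section \ref{back} fixes the notation. The results are stated and illustrated in Section \ref{results}. Section \ref{tech} contains the lemmas from which they are deduced in Section \ref{proofs}.

\section{Background}\label{back}

Throughout, $n\ge1$, $m\ge2$ and $1\le k\le m$ are integers. Unless otherwise stated, $c$ denotes positive constants depending only on $n$ and $m$. We write $\approx$ for two-sided bounds up to constant factors.

\subsection{Young functions and Orlicz--Sobolev spaces}
A Young function is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$, which is not constant on $(0,\infty)$. It is non-degenerate if $A(t)>0$ for $t>0$. The function $A^{-1}(\tau)=\sup\{t:A(t)\le\tau\}$ is finite, concave, non-decreasing, and positive for $\tau>0$. One has that $A(t)\le\tau$ if and only if $t\le A^{-1}(\tau)$. Jensen's inequality reads
$$\fint_K|v|\le A^{-1}\Big(\fint_KA(|v|)\Big).$$
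Since $A(t/N)\le A(t)/N$ for $N\ge1$, a constant factor in an upper bound for $\int A(|v|/C)$ can be removed by enlarging $C$. This will be done without mention.

Set $|D^mu|=\sum_{j=0}^m|\nabla^ju|$. The Banach space $W^{m,A}(\Omega)$ consists of the functions $u\in W^{m,1}_\loc(\Omega)$ for which the Luxemburg norm $\||D^mu|\|_{L^A(\Omega)}$ is finite. A sequence $u_\nu$ converges modularly to $u$ in this space if $\int_\Omega A(|D^m(u_\nu-u)|/\lambda)\,dx\to0$ for some $\lambda>0$. If $A$ is non-degenerate, this implies convergence in $W^{m,1}_\loc(\Omega)$, by Jensen's inequality. An operator is modularly continuous if it preserves modular convergence, and bounded if it maps bounded sets to bounded sets.

Two known results will be used. If $\Omega$ is a bounded Lipschitz domain, there is a linear extension operator $\mathcal E$, with values supported in a fixed ball, such that
\begin{equation}\label{ext}
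\int_\rn A(|D^m\mathcal Eu|)\,dx\le\int_\Omega A(c_\Omega|D^mu|)\,dx
\end{equation}
for every Young function $A$. This follows from Stein's extension theorem \cite{St} and the DeVore--Scherer formula for the $K$-functional of $(W^{m,1},W^{m,\infty})$ \cite{DS}; see also \cite[Theorem 4.1]{CR}.

Next, denote by $w^*$ the decreasing rearrangement of $w$. Let $w\in W^{1,1}(\rn)$ be nonnegative, with $|\{w>0\}|\le1$. By the P\'olya--Szeg\H o principle \cite{BZ,CP}, there exists $G\ge0$ such that, for $0<s\le1$ and every Young function $A$,
\begin{equation}\label{PS}
w^*(s)=\int_s^1G(t)t^{\frac1n-1}dt,\qquad\int_0^1A(G)\,dt\le\int_\rn A(|\nabla w|)\,dx,\qquad\int_0^sG\,dt\le\int_0^s|\nabla w|^*dt.
\end{equation}

\subsection{Growth functions}
Call a measurable function $F\ge0$ on $(0,1)$ \emph{admissible} if $\int_0^1A(F)\,ds\le1$. For $0\le j<m$, set $\alpha_j=\frac{m-j}n$ and
$$\psi_j(\tau)=\sup\Big\{\int_{1/\tau}^1F(s)s^{\alpha_j-1}ds:F\text{ admissible}\Big\}\quad\text{if }\tau>1,\qquad\psi_j(\tau)=0\quad\text{if }0\le\tau\le1.$$
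Define
\begin{gather*}
\mu(\tau)=A^{-1}(\min\{\tau,1\}),\qquad\phi_j=\mu+\psi_j\quad(0\le j<m),\qquad\phi_m=A^{-1},\\
r(\tau)=\min\{1,\tau^{-1/n}\},\qquad\ell(\tau)=r(\tau)\phi_1(\tau).
\end{gather*}
For $\tau\ge1$, the number $\phi_j(\tau)$ is the size that $\nabla^ju$ can reach on a cube of side $r(\tau)$ when $u$ has unit norm. Accordingly, $\ell(\tau)$ is the length of the range of the steepest affine piece of $u$ on that cube.

If $m-j\ge n$, then $\phi_j$ is bounded. If $0<m-j<n$ and $\sigma=\frac n{m-j}$, then $\phi_j$ is comparable near infinity to the inverse of the optimal Sobolev conjugate of $A$ from \cite{Ci1,Ci2}, namely
\begin{equation}\label{conj}
\phi_j(\tau)\approx1+\bigg(\int_{A^{-1}(1)}^{A^{-1}(\tau)}\Big(\frac t{A(t)}\Big)^{\frac1{\sigma-1}}dt\bigg)^{\frac1{\sigma'}}.
\end{equation}
Formula \eqref{conj} is convenient in examples, but is not used in the proofs of the theorems.

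\section{Composition operators in higher-order Orlicz--Sobolev spaces}\label{results}

From now on, $\Omega$ is either a bounded Lipschitz domain in $\rn$ or the whole of $\rn$. We set
$$\T=[1,\infty)\ \text{ if $\Omega$ is bounded},\qquad\T=(0,\infty)\ \text{ if }\Omega=\rn.$$
We assume that $f(0)=0$. This is no restriction: \eqref{map} forces the constant $T_f(0)=f(0)$ to belong to the target space, and it can be subtracted.

\begin{defi}\label{cond}
Let $\Theta:\T\to(0,\infty)$. We say that $f$ satisfies $(\mathrm C_\Theta)$ if $f$ is continuous, $f\in W^{k,1}_\loc(\R)$, and there exists a constant $C$ with the following property. For every $\tau\in\T$ and every interval $I\subset[-\Theta(\tau),\Theta(\tau)]$,
\begin{equation}\label{I}
\int_IB\Big(\frac{\phi_1(\tau)^k|f^{(k)}(t)|}C\Big)dt\le\tau\ell(\tau)\qquad\text{if }|I|\le\ell(\tau).
\end{equation}
In addition, when $k\ge2$,
\begin{equation}\label{II}
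\phi_k(\tau)\sup_I|f'|\le CB^{-1}(\tau),
\end{equation}
and, when $k=1$,
\begin{equation}\label{II'}
\int_IB\Big(\frac{\rho^{m-1}A^{-1}(\tau)|f'(t)|}C\Big)dt\le\tau\rho^mA^{-1}(\tau)\qquad\text{if }0<\rho\le r(\tau)\text{ and }|I|\le\rho^mA^{-1}(\tau).
\end{equation}
\end{defi}

\begin{theo}\label{main}
Let $A$ and $B$ be Young functions, and let $f:\R\to\R$ be any function with $f(0)=0$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $T_f$ maps $W^{m,A}(\Omega)$ into $W^{k,B}(\Omega)$.
\item There exists $\delta>0$ such that, for every $R>0$, the function $f$ satisfies $(\mathrm C_\Theta)$ with $\Theta=\delta\phi_0+R\mu$.
\end{enumerate}
If they hold, the derivatives of $f(u)$ up to order $k$ are given a.e.\ by the chain rule, with any finite Borel representative of $f^{(k)}$. If, moreover, $A$ is non-degenerate, then $T_f$ is modularly continuous.
\end{theo}

\begin{theo}\label{bounded}
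The operator $T_f$ is bounded from $W^{m,A}(\Omega)$ into $W^{k,B}(\Omega)$ if and only if, for every $R>0$, the function $f$ satisfies $(\mathrm C_\Theta)$ with $\Theta=R\phi_0$.
\end{theo}

\begin{rem}
If $A$ is non-degenerate and $B$ satisfies the $\Delta_2$-condition, then $T_f$ is also continuous in norm, since modular and norm convergence agree in the target space. The proofs also apply, with $\T=[1,\infty)$, to functions on an arbitrary bounded open set whose extension by zero belongs to $W^{m,A}(\rn)$, respectively $W^{k,B}(\rn)$. For $k=m<n$, by \eqref{conj}, inequality \eqref{II} has the form of the balance condition of \cite{BC} with $n$ replaced by $n/m$.
\end{rem}

The next result describes the degeneracy phenomenon completely.

\begin{theo}\label{dahlberg}
Let $A$ and $B$ be Young functions.
\begin{enumerate}[(i)]
\item Assume that $\Omega$ is bounded and $k\ge2$. Then \eqref{map} holds for some $f$ which is not a polynomial of degree less than $k$ if and only if there exists $C$ such that
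\begin{equation}\label{D}
\phi_k(\tau)\le CB^{-1}(\tau)\quad\text{and}\quad\phi_1(\tau)^k\le CB^{-1}\big(\tau+\tau\ell(\tau)\big)\qquad\text{for }\tau\ge1.
\end{equation}
\item Let $\Omega$ be bounded or equal to $\rn$. Then $T_f$ maps $W^{m,A}(\Omega)$ into itself for some non-affine $f$ if and only if \eqref{nondeg} holds.
\end{enumerate}
In both cases, every $f\in C_c^\infty(\R)$ with $f(0)=0$ then has the property in question.
\end{theo}

For instance, let $m=2$ and $n\ge3$. Non-affine functions act on $W^{2,A}(\Omega)$ if $A(t)\approx t(\log t)^\alpha$ near infinity, for any $\alpha\ge0$. None does if $A(t)\approx te^{\sqrt{\log t}}$.

Testing with affine functions $u$ shows that every function acting on $W^{m,A}(\Omega)$ belongs to $W^{m,A}_\loc(\R)$. For algebras, the converse is subject to a sharp restriction. Let $\mathcal Y(p,q)$ be the class of finite-valued Young functions such that $A(t)/t^p$ is non-decreasing and $A(t)/t^q$ is non-increasing.

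\begin{theo}\label{local}
Assume that $\Omega$ is bounded, $1<p\le q<\infty$ and $\frac nm<p<\frac n{m-1}$, so that $W^{m,A}(\Omega)\subset L^\infty(\Omega)$ for $A\in\mathcal Y(p,q)$. Then every $f\in W^{m,A}_\loc(\R)$ acts on $W^{m,A}(\Omega)$, for every $A\in\mathcal Y(p,q)$, if and only if \eqref{gap} holds.
\end{theo}

In the examples below $\Omega$ is bounded, and $f$ is a continuous function in $W^{k,1}_\loc(\R)$.

\begin{ex}\label{classical}
Let $2\le k\le m$ and $1\le p,q<\infty$, and consider $T_f:W^{m,p}(\Omega)\to W^{k,q}(\Omega)$.

Assume that $mp<n$. With $N=\tau^{1/p-m/n}$, one has $\phi_j\approx N\tau^{j/n}$ and $\ell\approx N$. Hence $T_f$ acts if and only if
$$\sup_{|t|\le N}|f'(t)|\le CN^{\gamma-1}\quad\text{and}\quad\int_{-N}^N|f^{(k)}|^qdt\le CN^{1+(\gamma-k)q}\quad\text{for }N\ge1,\qquad\text{where }\gamma=\frac{n/q-k}{n/p-m}.$$
It is then bounded. For $k=m$ and $q=p$, this gives Dahlberg's theorem and its exception $W^{2,1}$.

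Assume that $mp=n$ and $p>1$. Then $\phi_0\approx(1+\log\tau)^{1/p'}$, $\phi_j\approx\tau^{j/n}$ for $j\ge1$, and $\ell\approx1$. Set $V(t)=|f'(t)|+\|f^{(k)}\|_{L^q(t,t+1)}$. If $kq=n$, then $T_f$ acts if and only if $V$ is bounded. If $kq<n$, then $T_f$ acts if and only if $V(t)\le C\exp(C|t|^{p'})$ for some $C$. In this case it is bounded if and only if $V(t)\le C_\varepsilon\exp(\varepsilon|t|^{p'})$ for every $\varepsilon>0$.
\end{ex}

\begin{ex}
Let $p=\frac nm>1$, $0\le\alpha<p-1$, and $A(t)\approx t^p(\log t)^\alpha$ near infinity. Set $\kappa=\frac\alpha{p-1-\alpha}$. By \eqref{conj}, $\phi_0\approx(1+\log\tau)^{(p-1-\alpha)/p}$ and $\ell\approx\phi_0^{-\kappa}$. Hence $f$ acts on $W^{m,A}(\Omega)$ if and only if it is Lipschitz continuous and, for all $t\in\R$, with $N=1+|t|$,
$$\int_t^{t+N^{-\kappa}}|f^{(m)}|^p\big(N^{\kappa p}+\log^\alpha(e+|f^{(m)}|)\big)\,ds\le CN^{\kappa(n-1)}.$$
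For $\alpha=0$ this is Bourdaud's condition. For $\alpha>0$ it allows $f^{(m)}$ to grow polynomially.
\end{ex}

\section{Technical lemmas}\label{tech}

\subsection{Growth functions and an integrable majorant}
Let $F$ be admissible, $\alpha\ge\frac1n$, and $\frac1\tau<\sigma\le1$. Split $(0,\sigma)$ into dyadic intervals, and use the inequality $\fint_0^sF\le A^{-1}(1/s)$ at their right endpoints. This gives
\begin{equation}\label{dyadic}
\int_{1/\tau}^\sigma F(s)s^{\alpha-1}ds\le2\sum_{0\le i<\log_2(\sigma\tau)}(2^{-i}\sigma)^\alpha A^{-1}(2^i/\sigma)\le c\,\sigma^\alpha A^{-1}(\tau).
\end{equation}

\begin{lem}\label{phi}
Let $0\le i\le j\le l\le m$. The following inequalities hold on $(0,\infty)$.
\begin{enumerate}[(i)]
\item $r^{j-i}\phi_j\le2\phi_i$ and $\phi_i\le c\phi_j$.
\item $\phi_j(\lambda\tau)\le3\lambda\phi_j(\tau)$ for $\lambda\ge1$. Consequently, $\fint_K\phi_j(h)\le6\phi_j(\fint_Kh)$ for $h>0$.
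\item $\phi_j^{\,l-i}\le c\,\phi_i^{\,l-j}\phi_l^{\,j-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\tau\le1$ all the $\phi_j$ coincide. Let $\tau>1$. If $j<m$, use that $r\le s^{1/n}\le1$ in the integrals defining the $\psi_j$. Let $i<j=m$. The second inequality follows from \eqref{dyadic}. The first one follows on choosing $F=A^{-1}(\tau)\chi_{(1/\tau,2/\tau)}$ if $\tau\ge2$, and from $A^{-1}(\tau)\le2A^{-1}(1)$ if $\tau<2$.

(ii) For $j=m$, or for $\lambda\tau\le1$, use the concavity of $A^{-1}$. If $j<m$ and $\tau\ge1$, then, by (i),
$$\int_{1/(\lambda\tau)}^{1/\tau}Fs^{\alpha_j-1}ds\le\lambda\tau^{-\alpha_j}\fint_0^{1/\tau}F\,ds\le\lambda r^{m-j}A^{-1}(\tau)\le2\lambda\phi_j(\tau).$$
If $\tau<1<\lambda\tau$, then $\phi_j(\lambda\tau)\le3\lambda\tau\phi_j(1)\le3\lambda\phi_j(\tau)$. For the last assertion, integrate the inequality $\phi_j(h)\le3(1+h/\tau)\phi_j(\tau)$ with $\tau=\fint_Kh$.

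(iii) We may assume that $i<j<l$. It suffices to prove that $\phi_j\le c(\rho^{i-j}\phi_i+\rho^{l-j}\phi_l)$ for all $\rho>0$, and to minimize in $\rho$. For $\rho\ge1$ this follows from (i). For $\rho<1$, split the integral defining $\psi_j$ at $s=\rho^n$. The part over $s>\rho^n$, together with $\mu$, does not exceed $\rho^{i-j}\phi_i$. The other part does not exceed $c\rho^{l-j}\phi_l$; this is immediate if $l<m$, and is \eqref{dyadic} if $l=m$.
\end{proof}

\begin{lem}\label{rearr}
Let $u\in W^{m,A}(\rn)$ be such that $E=\int_\rn A(|D^mu|)\,dx\le1$, and let $0\le j<m$. Then there exists $F\ge0$ such that $\int_0^1A(F)\,ds\le E$ and
$$|\nabla^ju|^*(s)\le cA^{-1}(1)+c\int_s^1F(t)t^{\alpha_j-1}dt\qquad\text{for }0<s\le1.$$
\end{lem}

\begin{proof}
Set $v_j=|\nabla^ju|$. Then $v_j^*(1)\le A^{-1}(1)$ and $|\nabla v_j|\le v_{j+1}$. Apply \eqref{PS} to $w=(v_j-v_j^*(1))_+$. For $j=m-1$, this proves the claim.

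Let $j<m-1$, and assume that the claim holds for $j+1$, with a function $F$. Set $\alpha=\alpha_{j+1}$. The weight $\max\{s,t\}^{1/n-1}$ is non-increasing in $t$. Hence, by the last inequality in \eqref{PS} and Fubini's theorem,
\begin{align*}
v_j^*(s)&\le A^{-1}(1)+\int_0^1v_{j+1}^*(t)\max\{s,t\}^{\frac1n-1}dt\\
&\le cA^{-1}(1)+cs^{\frac1n-1}\int_0^sFt^\alpha dt+c\int_s^1Ft^{\alpha_j-1}dt.
\end{align*}
Define $\overline F(s)=s^{-1-\alpha}\int_0^sFt^\alpha dt$. The middle term equals $cs^{\alpha_j}\overline F(s)$. For $s>\frac12$, it is at most $cA^{-1}(1)$. For $s\le\frac12$, it is at most $c\int_s^{2s}\overline Ft^{\alpha_j-1}dt$, since $\overline F(t)\ge2^{-1-\alpha}\overline F(s)$ for $s<t<2s$. By Jensen's inequality and Fubini's theorem, $\int_0^1A(\overline F)\le E/\alpha\le nE$. So the claim holds for $j$, with the function $(F+\overline F)/(2n)$.
\end{proof}

\begin{lem}\label{majorant}
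There exists $c_*=c_*(n,m)\ge1$ such that, for $u$ and $E$ as in Lemma \ref{rearr}, one can find $h\ge0$ with $\int_\rn h\,dx\le c_*E$ and
$$|\nabla^ju|\le c_*\phi_j(h)\quad(0\le j\le m),\qquad|u|\le c_*\mu(h)+c_*E^{\frac mn}\phi_0(h)\qquad\text{a.e.}$$
Moreover, for every $\delta>0$ there exists $R=R(u,\delta)$ such that $|u|\le R\mu(h)+\delta\phi_0(h)$ a.e.
\end{lem}

\begin{proof}
Fix $j<m$, and write $\alpha=\alpha_j$ and $v=|\nabla^ju|$. By Lemma \ref{rearr}, $v^*\le c_0(A^{-1}(1)+S)$ on $(0,1]$, where $S(s)=\int_s^1Ft^{\alpha-1}dt$. We claim that, if $0<s<s'\le1$ and $e=\int_s^{s'}A(F)\,dt$, then
\begin{equation}\label{block}
S(s)-S(s')\le b+e^\alpha\psi_j(e/s),
\end{equation}
where $b=c_1A^{-1}(1)$ and $c_1=c_1(n,m)\ge n$. Set $F_1=F\chi_{(s,s')}$. If $e=0$, then $F_1\le A^{-1}(1)$, and \eqref{block} is clear. Let $e>0$. The function $t\mapsto F_1(et)$ is admissible, whence $\int_0^eF_1t^{\alpha-1}dt\le e^\alpha\psi_j(e/s)$. Also, \eqref{dyadic} for the Young function $A/e$, with $\tau=1/e$ and $\sigma=1$, gives $\int_e^1F_1t^{\alpha-1}dt\le cA^{-1}(1)$. This proves \eqref{block}.

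For each $i\ge1$ with $2^ib<S(0^+)$, choose $s_i$ such that $S(s_i)=2^ib$. For those $i\ge2$, set
$$e_i=\int_{s_i}^{s_{i-1}}A(F)\,dt,\qquad\tau_i=\frac{e_i}{s_i},\qquad U_i=\big\{2^ib<v/c_0-A^{-1}(1)\le2^{i+1}b\big\}.$$
Then $|U_i|\le s_i$ and $\sum_ie_i\le E$. By \eqref{block}, $2^{i-2}b\le e_i^\alpha\psi_j(\tau_i)$. Therefore
\begin{equation}\label{levels}
v\le c\,e_i^\alpha\psi_j(\tau_i)\ \text{ on }U_i,\qquad v\le cA^{-1}(1)\ \text{ a.e.\ outside }\textstyle\bigcup_iU_i.
\end{equation}
The function $h_j=\sum_i\tau_i\chi_{U_i}$ has integral at most $E$. Set $h=A(|D^mu|)+\sum_{j<m}h_j$. Since $v\le A^{-1}(h)$, at any point where $v\le RA^{-1}(1)$ with $R\ge1$ we have $v\le R\mu(h)$. The displayed inequalities in the statement thus follow from \eqref{levels}. For the last assertion, take $j=0$. We have $ce_i^\alpha\le\delta$ except for finitely many $i$, and $v$ is bounded on each $U_i$.
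\end{proof}

\subsection{One-dimensional estimates}
In this subsection, $f$ satisfies $(\mathrm C_\Theta)$ with a constant $C$, where $\Theta=\delta\phi_0+R\mu$, $\delta>0$ and $R\ge0$. The constants $c$ may also depend on $\delta$, $R$ and $C$. We first show that all the terms in the chain rule, except one, are controlled pointwise.

\begin{lem}\label{pointwise}
Let $\tau\in\T$ and $|t|\le\Theta(\tau)$. Then $|f(t)|\le cB^{-1}(\tau)$. Moreover, if $1\le i<k$ and $j_1,\dots,j_i$ are positive integers with sum $k$, then
$$|f^{(i)}(t)|\,\phi_{j_1}(\tau)\cdots\phi_{j_i}(\tau)\le cB^{-1}(\tau).$$
\end{lem}

\begin{proof}
We omit the argument $\tau$. By \eqref{I}, Jensen's inequality and subdivision,
\begin{equation}\label{L1}
\int_I|f^{(k)}|\,dt\le C(|I|+\ell)\,\phi_1^{-k}B^{-1}\qquad\text{for every interval }I\subset[-\Theta,\Theta].
\end{equation}
Lemma \ref{phi}(i) gives $\Theta\le c\phi_k$. The bound for $f$ thus follows from \eqref{L1} if $k=1$, and from \eqref{II} if $k\ge2$.

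Let $k\ge2$ and $\eta=(\phi_1^k/\phi_k)^{1/(k-1)}$. By Lemma \ref{phi}(i) and (iii),
$$\ell\le2\eta,\qquad\eta\le c\phi_0\le c\Theta,\qquad\phi_j\le c\phi_1^j\eta^{1-j}\quad(1\le j\le k).$$
Choose an interval $I\subset[-\Theta,\Theta]$ containing $t$, of length $\min\{\eta,\Theta\}\approx\eta$. Taylor's formula, \eqref{II} and \eqref{L1} yield
$$|f^{(i)}(t)|\le c\eta^{1-i}\sup_I|f'|+c\eta^{k-i-1}\int_I|f^{(k)}|\,dt\le c\,\eta^{1-i}\phi_k^{-1}B^{-1}.$$
On the other hand, $\phi_{j_1}\cdots\phi_{j_i}\le c\phi_1^k\eta^{i-k}=c\phi_k\eta^{i-1}$.
\end{proof}

The following lemma is the core of the paper.

\begin{lem}\label{line}
For every $L\ge1$ there exists $\Lambda=\Lambda(n,m,\delta,R,C,L)$ with the following property. Let $h\in L^1_\loc(\R)$ take values in $\T$ and be locally bounded away from zero. Let $\mathcal V$ be the set of all $v\in W^{m,1}_\loc(\R)$ such that
\begin{equation}\label{V}
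|v|\le\tfrac1{12}\Theta(h),\qquad|v^{(j)}|\le L\phi_j(h)\quad(1\le j\le m)\qquad\text{a.e.}
\end{equation}
Then $\R$ has a locally finite partition into intervals $J$ of length at most $1$, independent of $v$, such that the following assertions hold for every $J$.
\begin{enumerate}[(i)]
\item If $v\in\mathcal V$, then $w=f(v)$ belongs to $W^{k,1}_\loc(\R)$, obeys the chain rule, and
$$\int_JB\Big(\frac{|w|+|w^{(k)}|}\Lambda\Big)\le\int_Jh.$$
\item If $v_\nu,v\in\mathcal V$, $v_\nu\to v$ in $W^{m,1}(J)$ and $w_\nu=f(v_\nu)$, then
$$\int_JB\Big(\frac{|w_\nu-w|+|w_\nu^{(k)}-w^{(k)}|}\Lambda\Big)\to0.$$
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the partition.} Set $\varepsilon=\min\{1,\delta\}/(24L)$. For a compact interval $K$, set $\tau_K=\fint_Kh\in\T$, and call $K$ \emph{short} if $|K|\le\varepsilon r(\tau_K)$. Equivalently,
$$\max\Big\{|K|^n,\ |K|^{n-1}\int_Kh\Big\}\le\varepsilon^n.$$
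The left-hand side is continuous and increasing in $K$. It tends to $0$ as $K$ shrinks to a point, and to $\infty$ with $|K|$. Hence $\R$ is a locally finite union of consecutive intervals $J$ with
\begin{equation}\label{stop}
|J|=\varepsilon r(\tau_J),
\end{equation}
and every subinterval of such an interval is short.

Let $v\in\mathcal V$ and let $K$ be short. With all functions of $\tau$ evaluated at $\tau_K$, Lemma \ref{phi}(ii) gives $\fint_K|v|\le\Theta/2$ and $\fint_K|v^{(j)}|\le6L\phi_j$. Thus, by Lemma \ref{phi}(i),
$$\int_K|v'|\le6L\varepsilon\ell\le\min\{\ell,\Theta/2\},\qquad\int_K|v''|\le6L\varepsilon r\phi_2\le\phi_1.$$
Consequently,
\begin{equation}\label{short}
v(K)\subset[-\Theta,\Theta],\qquad|v(K)|\le\ell,\qquad\sup_K|v'|\le7L\phi_1,\qquad\int_K|v''|\le\phi_1.
\end{equation}

Fix $J$ and a finite Borel representative $g$ of $f^{(k)}$. Set $g^M=g\chi_{\{|g|>M\}}$ and $g_M=g-g^M$ for $M>0$, and
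$$s=7L\phi_1(\tau_J),\qquad\Lambda_0=(7L)^kC,\qquad G=B\big(\phi_1(\tau_J)^k|g|/C\big).$$
By \eqref{I}, \eqref{short} and \eqref{stop},
\begin{equation}\label{G}
\frac1s\int_{v(J)}G\,dt\le\tau_Jr(\tau_J)=\frac1\varepsilon\int_Jh.
\end{equation}
Also, by \eqref{I}, $G$ is integrable on $[-\Theta(\tau_J),\Theta(\tau_J)]$. So the integral $\gamma_M$ of $G\chi_{\{|g|>M\}}$ over this interval tends to $0$ as $M\to\infty$. In Steps 2 and 3 we prove that
\begin{equation}\label{top}
\int_JB\Big(\frac{|g(v)||v'|^k}{\Lambda_0}\Big)\le\frac{3m}\varepsilon\int_Jh
\end{equation}
and that, for $v_\nu$ as in (ii),
\begin{equation}\label{tail}
\lim_{M\to\infty}\limsup_{\nu\to\infty}\int_JB\Big(\frac{|g^M(v_\nu)||v_\nu'|^k}{\Lambda_0}\Big)=0.
\end{equation}

\emph{Step 2: the case $k\ge2$.} For every Borel function $\Gamma\ge0$,
\begin{equation}\label{parts}
\int_J\Gamma(v)|v'|^2\le\Big(2\sup_J|v'|+\int_J|v''|\Big)\int_{v(J)}\Gamma\,dt.
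\end{equation}
Indeed, for bounded $\Gamma$, write $\Gamma(v)v'$ as the derivative of $\int_{\min_Jv}^v\Gamma$ and integrate by parts. The general case follows by monotone convergence. Since $|v'|\le s$ on $J$ and $k\ge2$, convexity gives
$$B\big(|g(v)||v'|^k/\Lambda_0\big)\le s^{-2}|v'|^2G(v).$$
By \eqref{parts} and \eqref{short}, the left-hand side of \eqref{top} is at most $\frac3s\int_{v(J)}G$. Hence \eqref{top} follows from \eqref{G}. Likewise, the integral in \eqref{tail} is at most $3\gamma_M/s$.

\emph{Step 3: the case $k=1$.} Let $K$ be a connected component of the set of interior points of $J$ where $v'\ne0$. If $s'\ge\sup_K|v'|$ and $\Gamma\ge0$, convexity and a change of variable give
\begin{equation}\label{mono}
\int_KB(\Gamma(v)|v'|)\le\frac1{s'}\int_{v(K)}B(s'\Gamma)\,dt.
\end{equation}
With $s'=s$, we see that $K$ contributes at most $\varepsilon^{-1}\int_Jh$ to the integral in \eqref{top}. It contributes at most $\gamma_M/s$ when $g$ is replaced by $g^M$.

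Take any finite family of components. Order it from left to right and divide it into consecutive groups of $m$, with fewer than $m$ components left over. Let $H$ be the closed convex hull of a group. The function $v'$ has at least $m-1$ zeros in $H$. By Rolle's theorem, each of $v',\dots,v^{(m-1)}$ vanishes somewhere in $H$, whence
$$\sup_H|v'|\le|H|^{m-1}\fint_H|v^{(m)}|.$$
By \eqref{V} and the concavity of $A^{-1}$, we can write $\fint_H|v^{(m)}|=\theta_H^mLA^{-1}(\tau_H)$ with $0<\theta_H\le1$. Set $\rho=\theta_H|H|$. Since $H$ is short, $\rho\le r(\tau_H)$ and $v(H)\subset[-\Theta(\tau_H),\Theta(\tau_H)]$. Moreover,
$$\sup_H|v'|\le s':=L\rho^{m-1}A^{-1}(\tau_H),\qquad|v(H)|\le L\rho^mA^{-1}(\tau_H).$$
Cover $v(H)$ by at most $2L$ intervals to which \eqref{II'} applies, and use \eqref{mono}. This shows that the group contributes to the integral in \eqref{top} at most
\begin{equation}\label{group}
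2m\rho\tau_H=2m\theta_H\int_Hh.
\end{equation}
The hulls $H$ do not overlap. Summing, and taking the supremum over finite families, proves \eqref{top}.

To prove \eqref{tail}, fix $d>0$ and $\theta\in(0,1)$, and group the components of $v_\nu$ as above. The components left over, together with the groups with $|H|>d$, contribute at most $m(1+1/d)\gamma_M/s$. By \eqref{group}, the groups with $\theta_H\le\theta$ contribute at most $2m\theta\int_Jh$.

Consider the remaining groups. Let $Z=\{y\in J:v'(y)=0\}$ and $Z_d=\{y\in J:\operatorname{dist}(y,Z)\le2d\}$. Each remaining hull has length at most $d$ and contains a zero of $v_\nu'$. Since $v_\nu'\to v'$ uniformly, these hulls lie in $Z_d$ for large $\nu$. As $\theta_H>\theta$, their total length is at most
$$\frac1{\theta^mLA^{-1}(\inf_Jh)}\int_{Z_d}|v_\nu^{(m)}|.$$
The last integral converges to $\int_{Z_d}|v^{(m)}|$. This tends to $0$ with $d$, because $v^{(m)}=0$ a.e.\ in $Z$. By \eqref{group} and the absolute continuity of the integral of $h$, the contribution of these groups tends to $0$ as $\nu\to\infty$ and then $d\to0$. None of our bounds depends on the finite family. Letting $\nu\to\infty$, $M\to\infty$, $d\to0$ and $\theta\to0$, in this order, yields \eqref{tail}.

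\emph{Step 4: proof of (i).} Both $f$ and $v$ are of class $C^{k-1}$, so $w^{(k-1)}$ is given by the classical chain rule. All its terms are locally absolutely continuous, except possibly $f^{(k-1)}(v)(v')^{k-1}$. In this term, replace $f^{(k-1)}$ by the Lipschitz function $t\mapsto f^{(k-1)}(0)+\int_0^tg_M$, differentiate, and let $M\to\infty$. By \eqref{top}, the function $X=g(v)(v')^k$ is locally integrable, so dominated convergence applies. Hence $w\in W^{k,1}_\loc(\R)$ and $w^{(k)}=X+Y$. Here $Y$ is the usual linear combination of the products $f^{(i)}(v)v^{(j_1)}\cdots v^{(j_i)}$ with $i<k$ and $j_1+\dots+j_i=k$. By \eqref{V} and Lemma \ref{pointwise},
\begin{equation}\label{Y}
|w|+|Y|\le cL^kB^{-1}(h)\qquad\text{a.e.}
\end{equation}
Assertion (i) follows from \eqref{top} and \eqref{Y}.

\emph{Step 5: proof of (ii).} Define $X_\nu$ and $Y_\nu$ as above, with $v_\nu$ in place of $v$. Clearly $w_\nu\to w$ and $Y_\nu\to Y$ in measure on $J$. By \eqref{Y} and dominated convergence, they converge modularly with the constant $2cL^k$.

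Next, we claim that $g_M(v_\nu)(v_\nu')^k\to g_M(v)(v')^k$ in measure on $J$, for each $M$. This is clear on the set where $v'=0$. On a compact interval where $v'\ne0$, the $|v_\nu'|$ are eventually bounded below. There, a change of variable and the approximation of $g_M$ in $L^1$ by continuous functions show that $g_M(v_\nu)\to g_M(v)$ in $L^1$. The claim follows.

The functions $B(|g_M(v_\nu)||v_\nu'|^k/(2\Lambda_0))$ are uniformly bounded on $J$, and so is the one associated with $v$. This is obvious if $B$ is finite-valued. Otherwise, let $t_\infty=\sup\{t:B(t)<\infty\}$. Then \eqref{top} gives $|X_\nu|,|X|\le\Lambda_0t_\infty$ a.e., and $B(t_\infty/2)$ is a bound. Therefore
$$\int_JB\Big(\frac{|g_M(v_\nu)(v_\nu')^k-g_M(v)(v')^k|}{4\Lambda_0}\Big)\to0\qquad\text{as }\nu\to\infty.$$
Combine this with \eqref{tail}, for $v_\nu$ and for the constant sequence $v$. By convexity, $\int_JB(|X_\nu-X|/(8\Lambda_0))\to0$. This proves (ii).
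\end{proof}

\subsection{Test functions}
Let $Q_\rho=(-\rho,\rho)^n$. Fix $\zeta\in C_c^\infty(Q_2)$ with $\zeta=1$ on $Q_1$, and a smooth $1$-periodic function $\omega$ with $\omega(y)=y$ for $|y|\le\frac14$. For $\tau>0$, let $\mathcal P(\tau)$ be the set of the following functions of $y\in\R$:
$$\phi_1(\tau)y,\qquad\phi_k(\tau)y^k,\qquad\rho^mA^{-1}(\tau)\omega(y/\rho)\quad\text{with }0<\rho\le r(\tau).$$

\begin{lem}\label{test}
There exists $c_2=c_2(n,m)$ with the following property. If $\tau\ge1$, and either $P\in\mathcal P(\tau)$ or $P$ is the constant $\phi_0(\tau)$, then there exists $z_P\in C_c^\infty(Q_2)$ such that $z_P(x)=P(x_1)$ on $Q_{r(\tau)}$ and $\|\nabla^mz_P\|_{L^A}\le c_2$.
\end{lem}

\begin{proof}
Write $r=r(\tau)$. If $P$ is periodic or $P(y)=\phi_m(\tau)y^m$, take $z_P=P(x_1)\zeta(x/r)$. Then $|\nabla^mz_P|\le cA^{-1}(\tau)\chi_{Q_{2r}}$, and $\tau|Q_{2r}|=4^n$.

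Let $P(y)=\phi_j(\tau)y^j$ with $j<m$. Choose an admissible $F$ with $\int_{1/\tau}^1Fs^{\alpha_j-1}ds\ge\frac12\psi_j(\tau)$, and set
$$z(x)=x_1^j\Big(A^{-1}(1)\zeta(x)+\int_{1/\tau}^1F(s)s^{\alpha_j-1}\zeta(s^{-1/n}x)\,ds\Big).$$
A multiple $z_P$ of $z$, by a factor in $[1,2]$, agrees with $P(x_1)$ on $Q_r$. Since $j<m$, the $m$-th derivatives of $x_1^j\zeta(s^{-1/n}x)$ vanish outside $Q_{2s^{1/n}}\setminus Q_{s^{1/n}}$, and they are bounded by $cs^{-\alpha_j}$. Thus
$$|\nabla^mz(x)|\le cA^{-1}(1)\chi_{Q_2}(x)+c\int_0^1F(s)\,s^{-1}\chi_{Q_{2s^{1/n}}\setminus Q_{s^{1/n}}}(x)\,ds.$$
The kernel has integral at most $n\log2$ in $s$, and at most $4^n$ in $x$. Jensen's inequality and Fubini's theorem give $\|\nabla^mz\|_{L^A}\le c$.
\end{proof}

\begin{lem}\label{profiles}
Let $f\in W^{k,1}_\loc(\R)$ be continuous. Let $\tau>0$, $t_0\in\R$, $0<\varepsilon\le1$ and $d\ge2\varepsilon\phi_0(\tau)$, and write $r=r(\tau)$. Assume that, whenever $|t-t_0|\le2d$ and $P\in\mathcal P(\tau)$, the function $W=f(t+\varepsilon P)$ belongs to $W^{k,1}(-r,r)$ and
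\begin{equation}\label{avg}
\fint_{-r}^rB(|W^{(k)}|/C_0)\,dy\le\tau.
\end{equation}
Then the inequalities in Definition \ref{cond} hold for this $\tau$ and for all intervals $I\subset[t_0-d,t_0+d]$, with $C=cC_0\varepsilon^{-k}$.
\end{lem}

\begin{proof}
For $P=\phi_1y$, inequality \eqref{avg} reads
$$\int_{t-\varepsilon\ell}^{t+\varepsilon\ell}B\big(\varepsilon^k\phi_1^k|f^{(k)}|/C_0\big)\le2\varepsilon\ell\tau.$$
An interval $I$ with $|I|\le\ell$ is covered by at most $1/\varepsilon$ such intervals centered in $I$. Hence \eqref{I} holds.

Let $k\ge2$ and $P=\phi_ky^k$. Then $W\in C^{k-1}$ and $W(y)-W(0)=O(|y|^k)$, so $W^{(j)}(0)=0$ for $1\le j<k$. Therefore
$$k\varepsilon\phi_kr^{k-1}|f'(t+\varepsilon\phi_kr^k)|=|W'(r)|\le r^{k-2}\int_0^r|W^{(k)}|\le2C_0r^{k-1}B^{-1}(\tau).$$
Since $\varepsilon\phi_kr^k\le2\varepsilon\phi_0\le d$, every point of $[t_0-d,t_0+d]$ has the form $t+\varepsilon\phi_kr^k$ with $|t-t_0|\le2d$. Hence \eqref{II} holds.

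Let $k=1$, and take the periodic $P$. The intervals $[(i-\frac14)\rho,(i+\frac14)\rho]$, $i\in\mathbb Z$, that are contained in $[-r,r]$ fill at least one eighth of it. On each of them, $t+\varepsilon P$ is affine with slope $\varepsilon\rho^{m-1}A^{-1}(\tau)$. Its range is the interval of length $\frac12\varepsilon\rho^mA^{-1}(\tau)$ centered at $t$. By \eqref{avg}, the average of $B(\varepsilon\rho^{m-1}A^{-1}(\tau)|f'|/C_0)$ over this range is at most $8\tau$. A covering argument gives \eqref{II'}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency, chain rule and continuity.} Assume (ii). Let $u\in W^{m,A}(\Omega)$. If $A$ is non-degenerate, let $u_\nu\to u$ modularly; otherwise, take $u_\nu=u$. If $\Omega$ is bounded, we use \eqref{ext} to regard these functions as defined in $\rn$ and supported in a fixed ball. In that case we denote by $D$ the concentric ball whose radius is larger by $1$, and we set $h_*=1$. If $\Omega=\rn$, we set $D=\rn$ and $h_*(x)=e^{-|x|}$.

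Choose $\lambda\ge1$ such that
$$\int_\rn A(|D^mu|/\lambda)\le1,\qquad E_\nu=\int_\rn A(|D^m(u_\nu-u)|/\lambda)\to0.$$
Lemma \ref{majorant}, applied to $u/\lambda$, provides $h_0\in L^1(\rn)$ and $R_0$ such that
$$|\nabla^ju|\le c_*\lambda\phi_j(h_0),\qquad|u|\le R_0\mu(h_0)+\tfrac\delta{24}\phi_0(h_0).$$
Set $R=12(R_0+c_*\lambda)$ and $L=2c_*\lambda$, and let $\Lambda$ be the corresponding constant in Lemma \ref{line}. We shall prove modular convergence of $f(u_\nu)$ with a constant that depends only on $\Lambda$, $n$ and $m$. It therefore suffices to do so for a suitable subsequence of any given subsequence. So we may assume that
$$\sum_\nu E_\nu\le1,\qquad c_*\lambda E_\nu^{m/n}\le\frac\delta{24},\qquad\sum_\nu\|u_\nu-u\|_{W^{m,1}(K)}<\infty\ \text{ for every ball }K.$$
Let $h_\nu$ be the function associated with $(u_\nu-u)/\lambda$ by Lemma \ref{majorant}, and set $h=h_*+h_0+\sum_{\nu\ge1}h_\nu$. Then $h\in L^1(D)\cap L^1_\loc(\rn)$, and a.e.
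$$|u|,|u_\nu|\le\tfrac1{12}\Theta(h),\qquad|\nabla^ju|,|\nabla^ju_\nu|\le L\phi_j(h).$$

Fix a unit vector $e$. On almost every line parallel to $e$, the restrictions of $h$, $u$ and $u_\nu$ satisfy the assumptions of Lemma \ref{line}. If $\Omega$ is bounded, $f(u)$ and $f(u_\nu)$ vanish on every interval $J$ not contained in $D$. Sum the inequality of Lemma \ref{line}(i) over the other intervals, and integrate over the lines. We obtain
\begin{equation}\label{global}
\int_\rn B\Big(\frac{|f(u)|+|\partial_e^kf(u)|}\Lambda\Big)dx\le\int_Dh\,dx,
\end{equation}
where the derivatives are taken along lines and are given by the chain rule.

If $w\in W^{k,1}_\loc(\R)$ and $j<k$, then $\sup_K|w^{(j)}|\le c\int_K(|w|+|w^{(k)}|)$ on every unit interval $K$. By Jensen's inequality,
\begin{equation}\label{inter}
\int_\R B(|w^{(j)}|/c)\le\int_\R B(|w|+|w^{(k)}|).
\end{equation}
Hence $\partial_e^jf(u)\in L^B(\rn)$ for all $j\le k$. By Fubini's theorem, these are distributional derivatives. Every partial derivative of order $j$ is a linear combination of finitely many operators $\partial_e^j$. Thus $f(u)\in W^{k,B}(\rn)$, and the chain rule holds.

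On each interval $J$ of almost every line,
$$\int_JB\Big(\frac{|f(u_\nu)-f(u)|+|\partial_e^k(f(u_\nu)-f(u))|}{2\Lambda}\Big)$$
tends to $0$ by Lemma \ref{line}(ii), and is at most $\int_Jh$ by Lemma \ref{line}(i). The partitions do not depend on $\nu$. By dominated convergence, first in $J$ and then over the lines, the corresponding integral over $\rn$ tends to $0$. By \eqref{inter}, $f(u_\nu)\to f(u)$ modularly in $W^{k,B}(\Omega)$.

\smallskip
\emph{Necessity.} Assume (i). Test functions that are affine on a cube show that $f$ agrees a.e.\ with a continuous function $\tilde f\in W^{k,1}_\loc(\R)$. Given $t$, take $u=t+(x_1)_+^m$ near a point of $\Omega$, which we place at the origin. Then $f(u)=f(t)$ for $x_1<0$, and $f(u)=\tilde f(t+x_1^m)$ a.e.\ for $x_1>0$. A Sobolev function has no jump across a hyperplane, so $f(t)=\tilde f(t)$. Thus $f=\tilde f$.

We first treat $\tau\ge1$. After a translation and a dilation, (i) implies that $f(t_0+z)\in W^{k,B}(Q_2)$ for all $t_0\in\R$ and $z\in C_c^\infty(Q_2)$. We claim that for every $t_0$ there exist $\varepsilon_0,C_0>0$ such that
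\begin{equation}\label{ub}
\|\partial_1^kf(t_0+z)\|_{L^B(Q_2)}\le C_0\qquad\text{if }z\in C_c^\infty(Q_2)\text{ and }\|\nabla^mz\|_{L^A}\le\varepsilon_0.
\end{equation}
Suppose not. Take disjoint open cubes $K_i$, with sides parallel to the axes, in a ball $K\Subset\Omega$. By scaling and the Poincar\'e inequality, there exist $z_i\in C_c^\infty(K_i)$ with $\|z_i\|_{W^{m,A}}\le2^{-i}$ and $\|\partial_1^kf(t_0+z_i)\|_{L^B(K_i)}\ge i$. Let $\zeta_0\in C_c^\infty(\Omega)$ equal $1$ on $K$. Then $u=t_0\zeta_0+\sum_iz_i$ contradicts (i).

Set $\varepsilon=\varepsilon(t_0)=\min\{1,\varepsilon_0/(5c_2)\}$. Given $\tau\ge1$, $P\in\mathcal P(\tau)$ and $|t-t_0|\le4\varepsilon\phi_0(\tau)$, apply \eqref{ub} to
$$z=\frac{t-t_0}{\phi_0(\tau)}z_{\phi_0(\tau)}+\varepsilon z_P,$$
with the notation of Lemma \ref{test}. On $Q_r$ we have $t_0+z=t+\varepsilon P(x_1)$, and $|Q_r|\ge1/\tau$. Hence \eqref{avg} holds. By Lemma \ref{profiles}, the inequalities of Definition \ref{cond} hold for all $\tau\ge1$ and all intervals
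$$I\subset[t_0-2\varepsilon(t_0)\phi_0(\tau),\ t_0+2\varepsilon(t_0)\phi_0(\tau)],$$
with a constant that depends on $t_0$ but not on $\tau$. Set $\delta=\varepsilon(0)$. For any $R$ and $\tau\ge1$, we have $\Theta(\tau)\le\max\{2\delta\phi_0(\tau),2RA^{-1}(1)\}$ and $\phi_0(\tau)\ge A^{-1}(1)$. By compactness, finitely many points $t_0$, independent of $\tau$, suffice to cover $[-\Theta(\tau),\Theta(\tau)]$. This proves the required inequalities for $\tau\ge1$.

It remains to treat $\tau<1$ when $\Omega=\rn$. Here $r=1$ and $\phi_j=\ell=\mu=A^{-1}$. We claim that for every $L>0$ there exist $\tau_0\in(0,1)$ and $C_0$ such that
\begin{equation}\label{ub0}
\int_{Q_2}B(|\partial_1^kf(z)|/C_0)\,dx\le\tau\qquad\text{if }0<\tau\le\tau_0,\ z\in C_c^\infty(Q_2)\text{ and }|D^mz|\le LA^{-1}(\tau).
\end{equation}
Otherwise, there exist $\tau_i\le2^{-i}$ and $z_i$ with $|D^mz_i|\le LA^{-1}(\tau_i)$ and $\int B(4^{-i}|\partial_1^kf(z_i)|)>\tau_i$. Let $u$ be the sum, over all $i$, of $\lceil2^{-i}/\tau_i\rceil$ translates of $z_i$, placed in disjoint lattice translates of $Q_2$. Then $\int A(|D^mu|/L)\le4^n\sum_i2^{1-i}<\infty$. On the other hand, $\int B(|\partial_1^kf(u)|/\lambda)\ge2^i/\lambda$ whenever $4^i\ge\lambda$. This contradicts (i), and proves \eqref{ub0}.

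Given $R$, set $d=(2+\delta+R)A^{-1}(\tau)$. Apply \eqref{ub0} to $z=(t+P(x_1))\zeta(x)$, where $|t|\le2d$ and $P\in\mathcal P(\tau)$; here $L$ depends only on $n,m,\delta,R$. Lemma \ref{profiles}, with $t_0=0$ and $\varepsilon=1$, gives the required inequalities for $\tau\le\tau_0$. For $\tau_0<\tau<1$, they follow from those for $\tau=1$. Indeed, the left-hand sides and the admissible intervals increase with $\tau\le1$, and the right-hand sides change by a factor of at most $\tau_0^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Assume that the condition holds. If $u$ ranges over a bounded set, we can choose $\lambda$ independent of $u$ in the preceding proof. Lemma \ref{majorant} gives $|\nabla^ju|\le c_*\lambda\phi_j(h)$ for $0\le j\le m$, where $h=h_*+h_0$ and $\int_Dh$ is bounded independently of $u$. Apply Lemma \ref{line} with $\Theta=12c_*\lambda\phi_0$ and $L=c_*\lambda$. Then \eqref{global} and \eqref{inter} bound the norm of $f(u)$.

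Conversely, if $T_f$ is bounded, then \eqref{ub} holds with $t_0=0$ for every $\varepsilon_0$. We can thus use Lemma \ref{profiles} with $\varepsilon=1$ and $d=(2+R)\phi_0(\tau)$, for any $R$. This settles the case $\tau\ge1$. For $\tau<1$ we have $\phi_0=\mu$, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dahlberg}]
Part (i). Assume that \eqref{map} holds and that $f$ is not a polynomial of degree less than $k$. The first inequality in \eqref{D} follows from \eqref{II}. Moreover, $|f^{(k)}|\ge\eta>0$ on a set $S$ of positive measure contained in a unit interval. One of the $\lceil1/\ell\rceil$ equal parts $I$ of this interval satisfies $|I\cap S|\ge|S|\ell/(1+\ell)$. Then \eqref{I} gives $B(\eta\phi_1^k/C)\le\tau(1+\ell)/|S|$, whence the second inequality in \eqref{D}.

Conversely, let $f\in C_c^\infty(\R)$. If $|I|\le\ell$, then $|I\cap\operatorname{supp}f|\le C\ell/(1+\ell)$. So \eqref{D} implies \eqref{I} and \eqref{II} for $\tau\ge1$ and every $\Theta$.

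Part (ii). Now $B=A$ and $k=m$. For $\tau\ge1$, set
$$a(\tau)=\tau^{-m/n}A^{-1}(\tau),\qquad\beta(\tau)=A^{-1}(\tau)/\tau.$$
The function $\beta$ is non-increasing, and $a\le2\ell$, $a\le2\phi_0$ by Lemma \ref{phi}(i). The first alternative in \eqref{nondeg} says that $a$ is bounded. It holds whenever $n\le m$ or $A$ is not finite-valued. For finite-valued $A$, the inequality in the second alternative is equivalent to
\begin{equation}\label{beta}
\beta(\tau)\le C\beta(\tau^2)\qquad\text{for }\tau\ge1.
\end{equation}
Indeed, by iteration, either inequality forces $A(t)/t$ to grow at most like a power of $\log t$, so that $\log A(t)\approx\log t$ near infinity. With $\tau=A(t)$, the two inequalities say that the monotone quantity $A(t)/t=1/\beta(\tau)$ is doubling as a function of $\log t$ and of $\log\tau$, respectively.

If $f\in C_c^\infty(\R)$, then \eqref{I} and \eqref{II} hold trivially for $\tau<1$. If a polynomial of degree at least $2$ acts, then \eqref{II} forces $\phi_0$, and hence $a$, to be bounded. In view of the proof of Part (i), it only remains to show that \eqref{nondeg} is equivalent to
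\begin{equation}\label{DD}
\phi_1(\tau)^m\le CA^{-1}\big(\tau+\tau\ell(\tau)\big)\qquad\text{for }\tau\ge1.
\end{equation}

By \eqref{dyadic},
\begin{equation}\label{sum}
\phi_1(\tau)\le c\sum_{0\le i\le\log_2\tau}2^{-i(m-1)/n}A^{-1}(2^i).
\end{equation}
If $a$ is bounded, each term is at most $\min\{C2^{i/n},2^{-i(m-1)/n}A^{-1}(\tau)\}$. Thus $\phi_1\le CA^{-1}(\tau)^{1/m}$, and \eqref{DD} holds. Assume instead that $m=2$, $n\ge3$ and \eqref{beta} holds. The terms in \eqref{sum} are $2^{i(1-1/n)}\beta(2^i)$. Split the sum at $2^i=\sqrt\tau$, and use that $\beta$ decays at most like a power of $\log\tau$. This gives $\phi_1\le C\tau^{1-1/n}\beta(\tau)$, that is, $\ell\le Ca$. In particular $\ell\le C\tau$. By \eqref{beta} again,
$$\phi_1^2=\ell^2\tau^{2/n}\le C\ell\tau\beta(\tau)\le C\ell\tau\beta(\tau+\tau\ell)\le CA^{-1}(\tau+\tau\ell).$$

Conversely, assume that \eqref{DD} holds and $a$ is unbounded. Since $\phi_1^m=\ell^m\tau^{m/n}$ and $A^{-1}$ is concave, \eqref{DD} gives $\ell^m\le C(1+\ell)a$. Where $a\ge2$ we have $\ell\ge1$, and so $\ell^{m-1}\le2Ca\le4C\ell$. Hence $m=2$, $n\ge3$, and $\ell\approx a$ at these points. Then \eqref{DD} provides a constant $\kappa\in(0,1)$ such that
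$$\beta\big(\tau a(\tau)\big)\ge\kappa\beta(\tau)\qquad\text{whenever }a(\tau)\ge2.$$
Choose $\tau_0$ with $a(\tau_0)\ge\max\{2,\kappa^{-12}\}$, and set $\tau_{i+1}=\tau_ia(\tau_i)$. Since $a(\tau)=\tau^{1-2/n}\beta(\tau)$ and $1-\frac2n\ge\frac13$, induction gives
$$a(\tau_{i+1})\ge\kappa\,a(\tau_i)^{4/3}\ge a(\tau_i)^{5/4},\qquad\beta(\tau_{i+1})\ge\kappa\beta(\tau_i).$$
Thus $\tau_i$ grows doubly exponentially. For large $i$, it follows that $a(\tau_i)\ge\kappa^i\beta(\tau_0)\tau_i^{1/3}\ge\tau_i^{1/4}$. Hence $\tau_{i+1}\ge\tau_i^{5/4}$ and $\tau_{i+5}\ge\tau_{i+1}^2$. If $\tau_i\le\tau\le\tau_{i+1}$, we conclude that $\beta(\tau^2)\ge\beta(\tau_{i+5})\ge\kappa^5\beta(\tau)$. This proves \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Set $\sigma=\frac np-m+1\in(0,1)$, and let $A\in\mathcal Y(p,q)$. Then $A^{-1}(\tau)\le C\tau^{1/p}$ for $\tau\ge1$. By \eqref{dyadic}, $\phi_0$ is bounded and $\phi_1\le C\tau^{\sigma/n}$. Let $f\in W^{m,A}_\loc(\R)$. Inequality \eqref{II} holds because $f'$ is continuous. For $I\subset[-R,R]$, the integral in \eqref{I} is at most $C_R\,\phi_1^{mq}$. Since $\tau\ell=\tau^{1-1/n}\phi_1$, inequality \eqref{I} holds provided that $(mq-1)\sigma\le n-1$. This is \eqref{gap}.

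Assume now that $(mq-1)\sigma>n-1$. Given a rapidly increasing sequence $T_i\ge2^i$, define $A$ by $A(0)=0$ and
$$A'(t)=\exp\int_1^t\frac{\pi(s)-1}s\,ds,$$
where $\pi=q$ on $\bigcup_i[T_i,T_i^{m+1}]$ and $\pi=p$ elsewhere. Then $A\in\mathcal Y(p,q)$ and $A(t)\approx tA'(t)$. Choose the $T_i$ inductively so large that $\tau_i:=A(T_i)=T_i^{p+o(1)}$. By Lemma \ref{phi}(i) and the upper bound for $\phi_1$,
$$\phi_1(\tau_i)=\tau_i^{\sigma/n+o(1)},\qquad\ell(\tau_i)=\tau_i^{(\sigma-1)/n+o(1)}.$$
In particular, for large $i$ we have $\phi_1(\tau_i)\le T_i$ and $\ell(\tau_i)\ge1/\tau_i$.

Take disjoint intervals $I_i$ in a bounded set, with $|I_i|=i^{-2}/\tau_i$. Let $f$ satisfy $f(0)=0$ and $f^{(m)}=\sum_iT_i\chi_{I_i}$. Then $f\in W^{m,A}_\loc(\R)$. For any fixed $C$ and large $i$, the number $\phi_1(\tau_i)^mT_i/C$ lies in $[T_i,T_i^{m+1}]$. Hence
$$\int_{I_i}A\Big(\frac{\phi_1(\tau_i)^m|f^{(m)}|}C\Big)dt\approx i^{-2}\phi_1(\tau_i)^{mq}=\tau_i^{mq\sigma/n+o(1)},$$
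whereas $\tau_i\ell(\tau_i)=\tau_i^{(n-1+\sigma)/n+o(1)}$. As $mq\sigma>n-1+\sigma$, inequality \eqref{I} fails. By Theorem \ref{main}, $f$ does not act on $W^{m,A}(\Omega)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} M. Borowski, A. Cianchi, \emph{Composition operators in Orlicz-Sobolev spaces}, arXiv:2505.09182.
\bibitem{Bo1} G. Bourdaud, \emph{Le calcul fonctionnel dans les espaces de Sobolev}, Invent. Math. 104 (1991), 435--446.
\bibitem{Bo2} G. Bourdaud, \emph{An introduction to composition operators in Sobolev spaces}, arXiv:2204.01118.
\bibitem{BM} G. Bourdaud, M. Moussai, \emph{Continuity of composition operators in Sobolev spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 2053--2063.
\bibitem{BZ} J. E. Brothers, W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.
\bibitem{Ci1} A. Cianchi, \emph{Boundedness of solutions to variational problems under general growth conditions}, Comm. Partial Differential Equations 22 (1997), 1629--1646.
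\bibitem{Ci2} A. Cianchi, \emph{Higher-order Sobolev and Poincar\'e inequalities in Orlicz spaces}, Forum Math. 18 (2006), 745--767.
\bibitem{CP} A. Cianchi, L. Pick, \emph{Sobolev embeddings into BMO, VMO, and $L_\infty$}, Ark. Mat. 36 (1998), 317--340.
\bibitem{CPS} A. Cianchi, L. Pick, L. Slav\'ikov\'a, \emph{Banach algebras of weakly differentiable functions}, arXiv:1512.03198.
\bibitem{CR} A. Cianchi, M. Randolfi, \emph{On the modulus of continuity of weakly differentiable functions}, Indiana Univ. Math. J. 60 (2011), 1939--1973.
\bibitem{Da} B. E. J. Dahlberg, \emph{A note on Sobolev spaces}, Proc. Sympos. Pure Math. 35, Part 1 (1979), 183--185.
\bibitem{DS} R. DeVore, K. Scherer, \emph{Interpolation of linear operators on Sobolev spaces}, Ann. of Math. 109 (1979), 583--599.
\bibitem{DI} G. Dinca, F. Isaia, \emph{Superposition operators between higher-order Sobolev spaces and a multivariate Fa\`a di Bruno formula: supercritical case}, Adv. Nonlinear Stud. 14 (2014), doi:10.1515/ans-2014-0105.
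\bibitem{KP} A. Ka{\l}amajska, J. Peszek, \emph{On certain generalizations of the Gagliardo--Nirenberg inequality and their applications to capacitary estimates and isoperimetric inequalities}, J. Fixed Point Theory Appl. 13 (2013), 271--290.
\bibitem{MM1} M. Marcus, V. J. Mizel, \emph{Complete characterization of functions which act, via superposition, on Sobolev spaces}, Trans. Amer. Math. Soc. 251 (1979), 187--218.
\bibitem{MM2} M. Marcus, V. J. Mizel, \emph{Every superposition operator mapping one Sobolev space into another is continuous}, J. Funct. Anal. 33 (1979), 217--229.
\bibitem{RS} T. Runst, W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, Berlin, 1996.
\bibitem{Si1} W. Sickel, \emph{On boundedness of superposition operators in spaces of Triebel--Lizorkin type}, Czechoslovak Math. J. 39 (1989), 323--347.
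\bibitem{Si2} W. Sickel, \emph{Necessary conditions on composition operators acting on Sobolev spaces of fractional order. The critical case $1<s<n/p$}, Forum Math. 9 (1997), 267--302.
\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
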